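\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BZ}{\Gamma^{\ast}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{\mathrm{up}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the current expansion\\ for Bloch electrons with Weyl nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the expansion, due to Lu, Yang and
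Zhou, of the current of Bloch electrons with Weyl nodes up to an error
$o(\eps^3)$. The proof follows one wave function per crystal momentum. Away from
the nodes it uses an adiabatic corrector and two integrations by parts. Near the
nodes it needs only a pointwise limit. The expansion is proved in corrected
form. Some coefficients in the original statement must be amended, and the
initial transient of the upper bands is negligible only under a condition which
the original argument uses tacitly. We identify this transient without any
hypothesis on the crossings of the upper bands, and we remove it under that
condition.
\end{abstract}

\noindent\textbf{Key words.} Semiclassical analysis, Bloch electrons, Weyl
nodes, adiabatic theorem.

\noindent\textbf{AMS subject classifications.} 81Q20, 35B40.

\section{Introduction}

This paper is concerned with the current that a weak electric field drives
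through a crystal whose energy bands touch. For an isolated band, such questions
are answered by adiabatic perturbation theory \cite{PST,Teufel}; see \cite{LZZ}
for second order corrections. At a crossing the adiabatic approximation breaks
down and the bands exchange mass \cite{CFM,FG,WW}. The stable crossings in three
dimensions are the conical points called Weyl nodes \cite{AMV}. They have been
constructed for periodic magnetic Schr\"odinger operators in \cite{LW}, and they
are predicted to produce a quantized photogalvanic response \cite{dJ}.

The model is the semiclassical Schr\"odinger equation
\begin{equation}\label{schr}
 \ii\eps\,\partial_t\psi=\Bigl(-\frac{\eps^2}{2}\Delta+V\Bigl(\frac x\eps\Bigr)
 -\eps E(t)\cdot x\Bigr)\psi,\qquad x\in\R^3,
\end{equation}
with initial data in the lowest band. The potential $V$ is real, smooth and
periodic, and the field $E$ is smooth. Lu, Yang and Zhou \cite[Theorem 4.1]{LYZ}
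expand the current $J_k=\langle\psi,-\ii\eps\partial_{x_k}\psi\rangle$ as
\begin{equation}\label{intro}
 J_k(t)=J_{k,1}(t)+J_{k,2}(t)+o(\eps^3).
\end{equation}
Here $J_{k,1}$ is a cubic polynomial in $\eps$ whose coefficients are integrals
over the Brillouin zone. The term $J_{k,2}=O(\eps^3|\log\eps|)$ is the
renormalized current of a two-level system at each node.

Their proof is the only one we know. It iterates Duhamel's formula for an
infinite system of density matrix elements, and it keeps parallel expansions of
the original, the rescaled and the limit system. The resulting terms are
integrated over three regions and matched in five cases. We replace this by
three observations. Let $r$ be the distance from the crystal momentum to the
nodes.
\begin{enumerate}
\item Correcting a single eigenvector gives the current density up to
$O(\eps^4/r^4)$. The error is controlled by an energy estimate, so there is no
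infinite system to solve.
\item The oscillating part of this density never has to be evaluated. Two
integrations by parts bound it, near the nodes and near the stationary points at
once.
\item Hence the region $r\ge N\eps$ contributes
$O(\eps^3/N+\eps^{7/2})$ to the remainder. On $r\le N\eps$ dominated convergence
suffices. The limit system is never expanded, since the same bound shows that
its renormalized current exists.
\end{enumerate}

The expansion parameter $\eps/r$, the rescaling at the nodes, the limit system
and the form of $J_{k,2}$ come from \cite{LYZ}. The tools are also known. The
gauge is that of \cite{KI}. The corrector is the usual superadiabatic one
\cite{Berry,Nenciu}, built on the parallel transport of \cite{Kato}. The
operator used to integrate by parts is taken from \cite[Chapter 8]{BCD}. Letting
$\eps\to0$ and then $N\to\infty$ is customary for two-scale Wigner measures
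\cite{CFM,FG}. Our contribution is to combine them so that the termwise matching
disappears.

The statement printed in \cite{LYZ} needs repair. Its gap hypothesis contradicts
Weyl's law, its formula has some incorrect or missing terms, and its proof uses
an unstated condition on the upper bands. What we prove is the repaired
statement, for every $t>0$. Remarks \ref{rem:hyp} and \ref{rem:coef} give the
exact comparison.

Section \ref{sec:pre} reduces the problem to one fiber at a time, and Section
\ref{sec:weyl} describes the bands near a node. The theorem is stated in Section
\ref{sec:main}. Section \ref{sec:multi} contains the estimates, and Section
\ref{sec:current} assembles them. The upper bands are treated in Appendix
\ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Bloch decomposition}

Let $\Gamma$ be the unit cell and $\cH^m$ the periodic Sobolev spaces on it.
Inner products are antilinear in the first argument. Put
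\[
 H(p)=\tfrac12(-\ii\nabla_z+p)^2+V(z),\qquad D(p)=(D^1,D^2,D^3)=\nabla_pH(p).
\]
Let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $H(p)$, with
orthonormal eigenfunctions $\Psi_n(p)$. We write
$\lambda_{mn}=\lambda_m-\lambda_n$ and $D_{mn}=\langle\Psi_m,D\Psi_n\rangle$.
Min-max comparison with $V=0$ gives Weyl's law,
\begin{equation}\label{weyl}
 \lambda_n(p)\asymp n^{2/3}\qquad(n\to\infty),\quad\text{uniformly in }p.
\end{equation}
Translating $p$ by a reciprocal lattice vector conjugates $H$ by a fixed unitary
operator. The scalar functions below therefore live on the Brillouin torus
$\BZ$, and operator bounds are needed only for bounded $p$.

As in \cite{LYZ}, the Bloch transform of $\eps^{3/2}\psi(0,\eps z)$ is taken to
be $\hat\psi^{in}_0(p)\Psi_0(p)$. We set $c=|\hat\psi_0^{in}|^2$.

\subsection{The current}

Fix $t>0$ and $k\in\{1,2,3\}$. Constants may depend on $t$. Write
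\[
 a=\int_0^tE(s)\,ds,\qquad p(s)=p-\eps\int_s^tE(s')\,ds'\quad(0\le s\le t).
\]
Removing the factor $\exp(\ii x\cdot\int_0^sE)$ from $\psi(s)$ turns the linear
potential in \eqref{schr} into a spatially constant vector potential. The Bloch
fibers then decouple. The fiber that starts at $p(0)=p-\eps a$ evolves by
\[
 \ii\eps\,\dot u=H(p(s))u,
\]
and at time $t$ the current operator acts on it as $D^k(p)$.

The operators $H(p(s))$ are self-adjoint on the fixed domain $\cH^2$ and smooth
in $s$. Such a family generates a unitary propagator $U(s,s')$ which preserves
the domain \cite[Section X.12]{RS}. With $U=U(t,0)$ and $u=U\Psi_0(p(0))$,
Parseval's identity gives
\begin{equation}\label{current}
 J_k(t)=\int_{\BZ}c(p-\eps a)\,\cJ(p)\,dp,\qquad
 \cJ(p)=\langle u,D^k(p)u\rangle .
\end{equation}
Since $D^k$ has order one, \emph{all estimates of vectors below are meant in
$\cH^1$}.

\begin{lemma}\label{lem:stab}
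The propagator is bounded on $\cH^1$, uniformly in $p$ and $\eps\le1$. In
particular $|\cJ|\le C$. If $\mu(s)$ is real and continuous and
$\Phi\in C^1([0,t];\cH^3)$, then
\[
 \bigl\|U\Phi(0)-e^{-\frac{\ii}{\eps}\int_0^t\mu}\,\Phi(t)\bigr\|
 \le C\sup_s\Bigl\|\dot\Phi+\frac\ii\eps\bigl(H(p(s))-\mu\bigr)\Phi\Bigr\| .
\]
\end{lemma}

\begin{proof}
For large $C_0$, the energy $\langle u,(H+C_0)u\rangle$ of a solution is
comparable to $\|u\|^2_{\cH^1}$. Its derivative is
$\eps\langle u,E\cdot Du\rangle$, so Gronwall's inequality gives the first
claim. For the second, integrate the derivative of
$U(t,s)e^{-\frac\ii\eps\int_0^s\mu}\Phi(s)$ over $[0,t]$.
\end{proof}

\section{Weyl nodes and effective Hamiltonian}\label{sec:weyl}

Suppose that $\lambda_1(p)<\lambda_2(p)$ for all $p$, and let $\Pi(p)$ be the
spectral projection for the two lowest bands. At a point $p_j$ where
$\lambda_0=\lambda_1$, identify the range of $\Pi(p_j)$ with $\mathbb C^2$. In
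terms of the Pauli matrices $\sigma$,
\begin{equation}\label{eff}
 (\Pi\,\xi\cdot D\,\Pi)(p_j)=w_j\cdot\xi+h_j(\xi),\qquad
 h_j(\xi)=\tfrac12(W_j\xi)\cdot\sigma,
\end{equation}
for a vector $w_j$ and a real $3\times3$ matrix $W_j$. We call $p_j$ a
\emph{Weyl node} if $W_j$ is invertible. We suppose that the two bands meet only
at finitely many Weyl nodes.

Away from the nodes, for $n=0,1$, let $P_n$ be the projection onto $\Psi_n$ and
let $R_n=(H-\lambda_n)^{-1}(1-P_n)$. Set
\[
 r(p)=\min\bigl(1,\operatorname{dist}(p,\{p_j\})\bigr).
\]
We write $A\in S^\nu$ if $\|\partial_p^\alpha A\|\le C_\alpha r^{\nu-|\alpha|}$
for all $\alpha$, uniformly in $\eps$. Operators are measured on each $\cH^m$,
and the projections $P_n$ as maps from $L^2$ to each $\cH^m$. Every derivative
of $P_n$ has bounded rank, so these bounds pass to the traces below.

\begin{lemma}\label{lem:polar}
Let $n\in\{0,1\}$ and $p=p_j+r\omega$. The functions $\lambda_{10}/r$, $P_n$ and
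$rR_n$ are smooth in $(r,\omega)\in[0,r_0)\times\mathbb S^2$ for some $r_0>0$.
At $r=0$ they equal the gap $|W_j\omega|$, the eigenprojections and the reduced
resolvents of $h_j(\omega)$, the operators being extended by zero. Consequently
\[
 P_n,\ DP_n,\ \nabla\lambda_n\in S^0,\qquad R_n\in S^{-1},
\]
and $|\nabla\lambda_{10}|$ is bounded below near the nodes.
\end{lemma}

\begin{proof}
By the Riesz integral and elliptic regularity, $\Pi$ is smooth in $p$. So are
$\bar\lambda=\frac12\tr(H\Pi)$ and
\[
 M=\Pi(H-\bar\lambda)\Pi=\tfrac12\lambda_{10}(P_1-P_0).
\]
At $p_j$ we have $(H-\bar\lambda)\Pi=0$. Hence $M(p_j)=0$, and
$\xi\cdot\nabla M(p_j)=\Pi\,\xi\cdot(D-\nabla\bar\lambda)\Pi$. This operator is
traceless, so it equals $h_j(\xi)$. By Taylor's formula $M/r$ is smooth in
$(r,\omega)$, with value $h_j(\omega)\ne0$ at $r=0$. The first two assertions
now follow from
\begin{gather*}
 \lambda_{10}=(2\tr M^2)^{1/2},\qquad
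 P_n=\frac\Pi2-(-1)^n\frac M{\lambda_{10}},\\
 R_n=(-1)^n\frac{P_{1-n}}{\lambda_{10}}+(H-\lambda_n)^{-1}(1-\Pi),
\end{gather*}
because $(H-\lambda)^{-1}(1-\Pi)$ is smooth in $(p,\lambda)$ for
$\lambda<\lambda_2(p)$. Each Cartesian derivative of a smooth function of
$(r,\omega)$ costs at most a factor $r^{-1}$. Finally,
$\nabla\lambda_n=\tr(DP_n)$ and $\partial_r\lambda_{10}=|W_j\omega|+O(r)$.
\end{proof}

The coefficients of the expansion involve the two functions
\begin{align}
 F&=2\im\tr\bigl(P_0D^kR_0^2\,E(t)\cdot DP_0\bigr)
   =-2\sum_{n\ge1}\frac{E(t)\cdot\im(D_{0n}D^k_{n0})}{\lambda_{n0}^2},\label{F}\\
 G&=2\re\tr\bigl(P_0D^kR_0^3\,E'(t)\cdot DP_0\bigr)
   =2\sum_{n\ge1}\frac{E'(t)\cdot\re(D_{0n}D^k_{n0})}{\lambda_{n0}^3}.\label{G}
\end{align}
Let $D_j=\nabla h_j$. Define $D^k_{j,00}$, $F_j$, $G_j$ in the same way as
$D^k_{00}$, $F$, $G$, with $h_j$ in place of $H$. They are homogeneous of
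degrees $0,-2,-3$. By Lemma \ref{lem:polar},
\begin{equation}\label{local}
\begin{gathered}
 D^k_{00}(p_j+\xi)=w_j^k+D^k_{j,00}(\xi)+O(|\xi|),\\
 F(p_j+\xi)=F_j(\xi)+O(|\xi|^{-1}),\qquad G(p_j+\xi)=G_j(\xi)+O(|\xi|^{-2}).
\end{gathered}
\end{equation}
With $\nu=W_j\xi/|W_j\xi|$, the rule
$(x\cdot\sigma)(y\cdot\sigma)=x\cdot y+\ii(x\times y)\cdot\sigma$ gives
\begin{equation}\label{model}
\begin{gathered}
 D^k_{j,00}=-\frac{\nu\cdot W_je_k}{2},\qquad
 F_j=-\frac{\nu\cdot(W_je_k\times W_jE(t))}{2|W_j\xi|^2},\\
 G_j=\frac{(\nu\times W_je_k)\cdot(\nu\times W_jE'(t))}{2|W_j\xi|^3}.
\end{gathered}
\end{equation}
In particular, $D^k_{j,00}$ and $F_j$ are odd in $\xi$.

\section{Main results}\label{sec:main}

We first list the hypotheses. Those in Assumption \ref{A1} are all made in
\cite{LYZ}.

\begin{assumption}\label{A1}
(a) $\lambda_1<\lambda_2$ everywhere, and $\lambda_0=\lambda_1$ only at finitely
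many Weyl nodes $p_j$. (b) The critical points of $\lambda_{10}$ away from the
nodes are nondegenerate. (c) The function $c$ is smooth on $\BZ$.
\end{assumption}

The next assumption serves only to discard the transient of the upper bands.

\begin{assumption}\label{A2}
There are $C,\kappa>0$ such that the following hold for every $n\ge2$.
(a)~$|\lambda_{mn}|\ge C^{-1}n^{-\kappa}$ for all $m\neq n$. (b) The critical
points of $\lambda_{n0}$ away from the nodes are nondegenerate. (c) For
$0<\eps\le1$,
\[
 I_n(\eps):=\int_{\BZ}\frac{\eps\,dp}{r^2(\eps+|\nabla\lambda_{n0}|^2)^2}\le Cn^\kappa .
\]
\end{assumption}

We will see that (a) and (b) imply $I_n(\eps)\to0$ for each $n$. Thus (c) only
asks for some uniformity in $n$.

The \emph{limit system} at the node $p_j$ is the equation for a $2\times2$
density matrix
\begin{equation}\label{limit}
 (\partial_t+E(t)\cdot\nabla_\xi)\varrho^j=-\ii[h_j(\xi),\varrho^j],\qquad
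 \varrho^j(0,\xi)=c(p_j)\,\frac{1-\nu\cdot\sigma}{2}.
\end{equation}
The entries of $\varrho^j$ in an eigenbasis of $h_j(\xi)$ are the unknowns
$s^j_{mn}$ of \cite{LYZ}. Fix a small $r_2>0$ and define
\begin{align}
 J_{k,1}={}&\sum_{l=0}^3\frac{(-\eps)^l}{l!}\int_{\BZ}D^k_{00}\,(a\cdot\nabla)^lc\,dp
   +\eps^2\int_{\BZ}(c-\eps a\cdot\nabla c)F\,dp\notag\\
  &+\eps^3\int_{\BZ}\Bigl(cG-\sum_jc(p_j)\one_{|W_j(p-p_j)|<r_2}\,G_j(p-p_j)\Bigr)dp,
   \label{J1}\\
 J_{k,2}={}&\eps^3\sum_j\int_{\R^3}\Bigl(\tr\bigl(D_j^k\varrho^j(t,\xi)\bigr)
   -c(p_j)\one_{|W_j\xi|>r_2/\eps}\,G_j(\xi)\Bigr)d\xi .\label{J2}
\end{align}
The integrals in \eqref{J1} converge absolutely, by \eqref{local}. As in
\cite{LYZ}, those in \eqref{J2} are improper. They mean
$\lim_{N\to\infty}\int\chi(\xi/N)(\cdots)\,d\xi$, where
$\chi\in C_c^\infty(\R^3)$ is even and equals $1$ on the unit ball.

Switching on the field at time $0$ excites the other bands. To describe this,
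put
\begin{equation}\label{B}
 B_n(s,p)=\bigl(-\ii\eps^2R_n^2\,E(s)+\eps^3R_n^3\,E'(s)\bigr)\cdot DP_n,
 \qquad B=B_0(0,\cdot),
\end{equation}
and
\begin{equation}\label{tau}
 \tau_n(p)=\bigl\langle D^k(p)u,\;U\,(P_nB\Psi_0)(p(0))\bigr\rangle .
\end{equation}
Let $\tau_{\up}$ be given by \eqref{tau} with $1-\Pi$ in place of $P_n$. Since
$(1-\Pi)R_0$ is bounded, $|\tau_\up|\le C\eps^2$ uniformly in $p$. The
\emph{transient of the upper bands} is
\[
 \cT_k(t)=-2\re\int_{\BZ}c(p-\eps a)\,\tau_\up(p)\,dp .
\]

\begin{theorem}\label{thm}
Let Assumption \ref{A1} hold, and let $t>0$.
\begin{enumerate}
\item[\rm(i)] The limits in \eqref{J2} exist and do not depend on $\chi$. As
$\eps\to0$,
\[
 J_k(t)=J_{k,1}(t)+J_{k,2}(t)+\cT_k(t)+o(\eps^3).
\]
\item[\rm(ii)] If Assumption \ref{A2} holds, or if $E(0)=E'(0)=0$, then
\[
 J_k(t)=J_{k,1}(t)+J_{k,2}(t)+o(\eps^3).
\]
\end{enumerate}
\end{theorem}

The theorem and its proof also apply when $H(p)$ is a smooth periodic Hermitian
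matrix and $J_k$ is defined by \eqref{current}. In such a tight-binding model
Assumption \ref{A2}(c) follows from (a) and (b).

\begin{remark}[The hypotheses of \cite{LYZ}]\label{rem:hyp}
Assumption 1(a) of \cite{LYZ} requires $|\lambda_{mn}|\ge C>0$ whenever $m\ne n$
and $m+n\ge2$. This forces $\lambda_n\ge\lambda_1+C(n-1)$, which contradicts
\eqref{weyl}. Read literally, the theorem there is therefore true because it is
vacuous. We make no use of this. Our Assumption \ref{A2}(a) is a weakening of
that requirement. The bounds near the nodes which are assumed in \cite{LYZ} are
replaced by Lemma \ref{lem:polar}.

Assumption \ref{A2}(b),(c) is not listed in \cite{LYZ}. However, the estimate of
the term $L_1$ in \cite[Section 6]{LYZ} applies stationary phase to every
$\lambda_{n0}$ and sums over $n$. In matrix models, where the listed hypotheses
can be met, they do not suffice for \eqref{intro}. On $(\R/2\pi\mathbb Z)^3$
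take
\[
 H=vv^T+g\,e_3e_3^T,\qquad v=\bigl(-\sin(p\cdot e_1),\,\cos(p\cdot e_1),\,0\bigr)^T,
\]
with a Morse function $0<g<1$, and let $\int c=1$. The eigenvalues are $0,g,1$.
Formula \eqref{taun} below, with $n=2$, gives
\[
 \cT_1(t)=2\eps^2E_1(0)\sin(t/\eps)+O(\eps^3).
\]
By part (i), under Assumption \ref{A1} the expansion \eqref{intro} holds exactly
when $\cT_k=o(\eps^3)$. We do not know whether a scalar potential $V$ can
satisfy Assumption \ref{A2}. Neither part (i) nor the case $E(0)=E'(0)=0$
depends on it.
\end{remark}

\begin{remark}[The coefficients of \cite{LYZ}]\label{rem:coef}
Formulas \eqref{J1} and \eqref{J2} are the printed ones with the following
corrections.
\begin{itemize}
\item The Taylor expansion of $c(p-\eps a)$ produces $a\otimes a$ rather than
$\int_0^tE\otimes E$. It also produces the two terms of order $\eps^3$ that
contain $(a\cdot\nabla)^3c$ and $a\cdot\nabla c$, which are missing there.
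\item The term containing $F$, and the terms $n\ge2$ of $G$, are printed with
the opposite sign. The Berry connection term in the band equations of
\cite{LYZ}, and so in its limit system, must also change sign if
$A_{nm}=\langle\Psi_n,\ii\nabla\Psi_m\rangle$.
\item The printed $J_{k,2}$ must be summed over the nodes, and its counterterm
must be summed only over $m\ne n$.
\end{itemize}
\end{remark}

\section{Multiscale expansion}\label{sec:multi}

Choose $N_0\ge1+2\int_0^t|E|$ so large that the ellipsoids
$|W_j(p-p_j)|\le\eps$ lie in $\{r<N_0\eps\}$, and put $\delta=\eps/r(p)$. If
$r(p)\ge N_0\eps$, then $\delta\le1$ and $r(p(s))$ is comparable to $r(p)$ for
all $s$.

\subsection{Away from the nodes}

Let $r(p)\ge N_0\eps$. Choose a unit eigenvector $\phi_n(s)$ of $H(p(s))$ in the
$n$-th band, smooth in $s$, with its phase fixed by
$\langle\phi_n,\dot\phi_n\rangle=0$. Put
\[
 f_n(s)=B_n(s,p(s))\phi_n(s)=O(\delta^2),\qquad
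 \theta_n=\frac1\eps\int_0^t\lambda_n(p(s))\,ds .
\]

\begin{lemma}\label{lem:adia}
For $n\in\{0,1\}$ there is a real number $\gamma=O(\delta^3)$ such that
\begin{equation}\label{adia4}
 U(\phi_n+f_n)(0)=e^{-\ii(\theta_n-\gamma)}(\phi_n+f_n)(t)+O(\delta^4).
\end{equation}
Moreover,
\begin{equation}\label{adia2}
 U\phi_n(0)=e^{-\ii\theta_n}P_n(p)\phi_n(0)+O(\delta^2).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $n$. Differentiating $(H-\lambda)\phi=0$ gives
$\dot\phi=-\eps R\,E\cdot DP\phi=O(\delta)$. Define
\[
 g_0=\phi,\qquad g_{l+1}=\ii\eps R\,\dot g_l,\qquad \Phi=g_0+g_1+g_2+g_3 .
\]
By Lemma \ref{lem:polar}, $\eps R=O(\delta)$. An $s$-derivative gains a factor
$\delta$ when it falls on $\phi$ or on a function of $p(s)$, and it costs
nothing when it falls on $E$. Hence $g_l$ and its $s$-derivatives are
$O(\delta^{l+1})$ for $l\ge1$. Also
\[
 g_1=-\ii\eps^2R^2\,E\cdot D\phi,\qquad g_2=\eps^3R^3\,E'\cdot D\phi+O(\delta^4),
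\]
so that $\Phi=\phi+f+O(\delta^4)$.

We have $\frac\ii\eps(H-\lambda)g_{l+1}=-(1-P)\dot g_l$ and $P\dot g_0=0$. For
$l\ge1$, differentiating $\langle\phi,g_l\rangle=0$ gives
$P\dot g_l=-\langle\dot\phi,g_l\rangle\phi$. Therefore
\[
 \dot\Phi+\frac\ii\eps(H-\lambda)\Phi
 =\dot g_3-\langle\dot\phi,g_1+g_2\rangle\phi=-\ii\beta\Phi+O(\delta^4),
\]
where $\beta=\eps\langle\dot\phi,R\dot\phi\rangle=O(\delta^3)$ is real. Lemma
\ref{lem:stab} with $\mu=\lambda-\eps\beta$ yields \eqref{adia4}, with
$\gamma=\int_0^t\beta$.

In particular $U\phi(0)=e^{-\ii\theta}\phi(t)+O(\delta^2)$. This gives
\eqref{adia2}, because
\[
 \langle\phi(t),\phi(0)\rangle-1
 =\int_0^t\langle\dot\phi(s),\phi(0)-\phi(s)\rangle\,ds=O(\delta^2).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:dens}
On $\{r\ge N_0\eps\}$ there is an amplitude $b_1\in\eps^2S^{-2}$ such that
\[
 \cJ=D^k_{00}+\eps^2F+\eps^3G
 -2\re\bigl(e^{-\ii t\lambda_{10}/\eps}b_1+\tau_\up\bigr)+O(\delta^4).
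\]
\end{proposition}

\begin{proof}
Take the expectation of $D^k(p)$ in both sides of \eqref{adia4}, with $n=0$ and
$\phi_0(0)=\Psi_0(p(0))$. The phase cancels, and the terms quadratic in $f_0$
are $O(\delta^4)$. Thus
\[
 \cJ+2\re\langle D^ku,Uf_0(0)\rangle
 =D^k_{00}+2\re\langle D^k\phi_0(t),f_0(t)\rangle+O(\delta^4).
\]
The second term on the right is $\eps^2F+\eps^3G$. The inner product on the left
is $\tau_1+\tau_\up$. Now apply \eqref{adia2} to both entries of \eqref{tau}.
For $n=1$ we get
\begin{equation}\label{taun}
 \tau_n=e^{-\ii(\theta_n-\theta_0)}
 \tr\bigl[(P_0D^kP_n)(p)\,(P_nB)(p(0))\bigr]+O\bigl(\delta^2\|(P_nB)(p(0))\|\bigr).
\end{equation}
The error is $O(\delta^4)$, and the trace lies in $\eps^2S^{-2}$. Integration by
parts in $s$ gives
\begin{equation}\label{phase}
 \theta_n-\theta_0=\frac{t\lambda_{n0}(p)}{\eps}
 -\int_0^ts\,E(s)\cdot\nabla\lambda_{n0}(p(s))\,ds .
\end{equation}
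The last integral is real and lies in $S^0$, so its exponential can be absorbed
in the amplitude.
\end{proof}

\subsection{An oscillatory integral}

\begin{lemma}\label{lem:osc}
Let $\varphi$ be a real function on $\BZ$ with $\nabla\varphi\in S^0$. Let $b$
be smooth and vanish near the nodes. Then
\[
 \Bigl|\int_{\BZ}e^{-\ii t\varphi/\eps}\,b\,dp\Bigr|
 \le C\eps^2\int_{\BZ}
 \frac{|b|+r|\nabla b|+r^2|\nabla^2b|}{r^2\,(\eps+|\nabla\varphi|^2)^2}\,dp ,
\]
where $C$ depends polynomially on $\sup r^{l-1}|\nabla^l\varphi|$, $l=1,2,3$.
\end{lemma}

\begin{proof}
Put $A=\eps+|\nabla\varphi|^2$ and $X=t^{-1}\nabla\varphi\cdot\nabla$. The
operator $\eps A^{-1}(1+\ii X)$ leaves $e^{-\ii t\varphi/\eps}$ unchanged. Its
transpose is
\[
 Lb=\eps\,(1-\ii t^{-1}\Delta\varphi-\ii X)(b/A),
\]
so we may replace $b$ by $L^2b$. Every term of $XA$ and of $X^2A$ contains at
least two undifferentiated factors $\nabla\varphi$. Hence
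$|X^lA|\le Cr^{-l}A$, and so $|X^l(A^{-1})|\le Cr^{-l}A^{-1}$, for $l=1,2$. The
product rule now bounds $|L^2b|$ by $C\eps^2$ times the integrand on the right.
\end{proof}

\subsection{Near the nodes}

Let $\xi(s)=\xi-\int_s^tE$, with $\xi\ne a$. Let $y$ solve
$\ii\dot y=h_j(\xi(s))y$, where $y(0)$ is a unit eigenvector for the lower
eigenvalue of $h_j(\xi(0))$. Put $\cJ_j(\xi)=\langle y(t),D_j^ky(t)\rangle$.
Solving \eqref{limit} along characteristics shows that
\begin{equation}\label{char}
 \tr\bigl(D^k_j\varrho^j(t,\xi)\bigr)=c(p_j)\cJ_j(\xi).
\end{equation}

\begin{lemma}\label{lem:inner}
For each $\xi\neq a$ we have $\cJ(p_j+\eps\xi)\to w_j^k+\cJ_j(\xi)$ as
$\eps\to0$.
\end{lemma}

\begin{proof}
Here $p(s)=p_j+\eps\xi(s)$. Let $Q$ be the value of
$(H-\lambda_0)^{-1}(1-\Pi)$ at $p_j$, and set
\[
 \Phi=y-\eps Q\,\xi(s)\cdot D(p_j)\,y,\qquad
 \mu=\lambda_0(p_j)+\eps\,w_j\cdot\xi(s).
\]
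By \eqref{eff}, $(H(p(s))-\mu)\Phi=\eps h_j(\xi(s))y+O(\eps^2)$. Lemma
\ref{lem:stab} then shows that $Uy(0)$ equals $y(t)+O(\eps)$ up to a phase. By
Lemma \ref{lem:polar}, the phase of $\Psi_0(p(0))$ can be chosen so that it
converges to $y(0)$. Hence $\cJ\to\langle y(t),D^k(p_j)y(t)\rangle$, which is
the stated limit by \eqref{eff}.
\end{proof}

\section{Asymptotic expansion of the current}\label{sec:current}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $G^\eps$ be $0$ on the ellipsoids $|W_j(p-p_j)|\le\eps$ and equal to $G$
elsewhere. We study the single remainder
\[
 Z^\eps=\cJ-D^k_{00}-\eps^2F-\eps^3G^\eps+2\re\tau_\up .
\]
By \eqref{current},
\begin{equation}\label{split}
 J_k-\cT_k=\int_{\BZ}c(p-\eps a)\bigl(D^k_{00}+\eps^2F+\eps^3G^\eps+Z^\eps\bigr)dp .
\end{equation}

\emph{1. The outer region.} Let $N\ge N_0$, and let $m\in S^0$ vanish for
$r<N\eps$. Proposition \ref{prop:dens} and Lemma \ref{lem:osc} give
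\begin{equation}\label{outer}
 \Bigl|\int_{\BZ}mZ^\eps\,dp\Bigr|
 \le C\int_{r\ge N\eps}\frac{\eps^4\,dp}{r^4(\eps+|\nabla\lambda_{10}|^2)^2}
 \le C\eps^3\Bigl(\frac1N+\eps^{1/2}\Bigr).
\end{equation}
The constant depends on $m$ only through its $S^0$ bounds. To check the last
inequality, note that $|\nabla\lambda_{10}|$ is bounded below near the nodes and
that $\int_{r\ge N\eps}r^{-4}dp\le C/(N\eps)$. Elsewhere $\lambda_{10}$ has
finitely many critical points, all nondegenerate, and
$\int_{\R^3}(\eps+|x|^2)^{-2}dx=C\eps^{-1/2}$.

\emph{2. The inner region.} By Lemma \ref{lem:inner} and \eqref{local}, for
almost every $\xi$,
\begin{equation}\label{inner}
 Z^\eps(p_j+\eps\xi)\longrightarrow
 Z_j(\xi):=\cJ_j-D^k_{j,00}-F_j-\one_{|W_j\xi|>1}\,G_j .
\end{equation}
On bounded sets the left side is at most $C(1+|\xi|^{-2})$ in absolute value, so
the convergence holds in $L^1_{\mathrm{loc}}(\R^3)$.

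\emph{3. Passage to the limit.} Take $m=\zeta((p-p_j)/\eps)$ in \eqref{outer},
divide by $\eps^3$ and let $\eps\to0$. We obtain
\begin{equation}\label{tail}
 \Bigl|\int_{\R^3}\zeta Z_j\,d\xi\Bigr|\le\frac CN
\end{equation}
whenever $\zeta\in C_c^\infty$ vanishes for $|\xi|<N$ and
$|\partial^\alpha\zeta|\le C_\alpha|\xi|^{-|\alpha|}$. Apply this to the
difference of two cutoffs. By Cauchy's criterion,
\[
 K_j=\lim_{N\to\infty}\int_{\R^3}\chi(\xi/N)\,Z_j(\xi)\,d\xi
\]
exists and does not depend on $\chi$. The odd functions $D^k_{j,00}$ and $F_j$
contribute nothing to $K_j$. In view of \eqref{char}, the limits in \eqref{J2}
exist, and
\begin{equation}\label{J2K}
 J_{k,2}=\eps^3\sum_jc(p_j)\Bigl(K_j+\int_{1<|W_j\xi|<r_2/\eps}G_j\,d\xi\Bigr).
\end{equation}

Next put
\begin{equation}\label{mN}
 m_N(p)=c(p-\eps a)\Bigl(1-\sum_j\chi\Bigl(\frac{p-p_j}{N\eps}\Bigr)\Bigr).
\end{equation}
When $N\eps$ is small, $m_N$ lies in $S^0$ uniformly in $N$. Apply \eqref{outer}
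to $m_N$, and \eqref{inner} to the rest of $c(p-\eps a)$. This gives
\[
 \limsup_{\eps\to0}\Bigl|\eps^{-3}\int_{\BZ}c(p-\eps a)Z^\eps\,dp
 -\sum_jc(p_j)\int_{\R^3}\chi(\xi/N)Z_j\,d\xi\Bigr|\le\frac CN .
\]
Letting $N\to\infty$, we find that $Z^\eps$ contributes
$\eps^3\sum_jc(p_j)K_j+o(\eps^3)$ to \eqref{split}.

\emph{4. The explicit terms.} The functions $D^k_{00}$ and $F$ are integrable.
By Taylor's formula for $c(p-\eps a)$, their contribution to \eqref{split} is
the first line of \eqref{J1}, up to $O(\eps^4)$. Moreover
$\int|G^\eps|=O(|\log\eps|)$, and $cG-c(p_j)G_j(\cdot-p_j)=O(r^{-2})$ near
$p_j$. Since $G_j$ is homogeneous of degree $-3$,
\begin{align*}
 \int_{\BZ}c(p-\eps a)G^\eps\,dp
 ={}&\int_{\BZ}\Bigl(cG-\sum_jc(p_j)\one_{|W_j(p-p_j)|<r_2}\,G_j(p-p_j)\Bigr)dp\\
 &+\sum_jc(p_j)\int_{1<|W_j\xi|<r_2/\eps}G_j\,d\xi+O(\eps|\log\eps|).
\end{align*}
Adding these contributions and using \eqref{J2K} proves (i).

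If $E(0)=E'(0)=0$, then $B=0$ and $\cT_k=0$. Under Assumption \ref{A2},
Appendix \ref{app} shows that $\cT_k=o(\eps^3)$. This proves (ii).
\end{proof}

\begin{remark}
By \eqref{model}, the integral in \eqref{J2K} can be computed:
\[
 J_{k,2}=\eps^3\sum_jc(p_j)\Bigl(\frac{4\pi}{3}\,
 \frac{(W_j^TW_jE'(t))_k}{|\det W_j|}\,\log\frac{r_2}{\eps}+K_j\Bigr).
\]
Also, $Z_j$ is bounded at infinity, so \eqref{tail} extends by truncation to
$\zeta=e^{-\eta|\xi|^2}(1-\chi(\xi/N))$, uniformly in $\eta>0$. The Gaussian
regularization used in \cite{LYZ} therefore gives \eqref{J2} the same value.
\end{remark}

\section{Conclusion}

The expansion of the current rests on the fact that the adiabatic error
$(\eps/r)^4$ is integrable at infinity in the rescaled momentum. Two
integrations by parts bring the oscillating term down to the same size. The inner
and outer descriptions can then be joined by dominated convergence. One question
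remains open: for which potentials is the transient $\cT_k$ of order $o(\eps^3)$
when the field is switched on abruptly and the upper bands cross?

\appendix
\section{The upper bands}\label{app}

We prove that $\cT_k=o(\eps^3)$ under Assumptions \ref{A1} and \ref{A2}, by
treating each band $n\ge2$ as we treated the band $n=1$.

\emph{1. For fixed $n$, $I_n(\eps)\to0$.} By Lemma \ref{lem:polar},
$\nabla\lambda_{n0}(p_j+r\omega)$ is smooth in $(r,\omega)$. At $r=0$ it equals
a constant plus $W_j^TW_j\omega/(2|W_j\omega|)$, which is an embedding of
$\mathbb S^2$ in $\R^3$. For small $r$ the map
$\omega\mapsto\nabla\lambda_{n0}(p_j+r\omega)$ is therefore uniformly
bi-Lipschitz. If $\omega_r$ minimizes its length, the triangle inequality gives
\[
 |\nabla\lambda_{n0}(p_j+r\omega)|\ge C_n^{-1}|\omega-\omega_r| .
\]
The integral $\int_{\mathbb S^2}\eps(\eps+|\omega-\omega_r|^2)^{-2}d\omega$ is
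bounded. So for small $\eta$ the region $r<\eta$ contributes at most $C_n\eta$
to $I_n$. By nondegeneracy, the region $r\ge\eta$ contributes at most
$C_{n,\eta}\,\eps^{1/2}$. Let $\eps\to0$ and then $\eta\to0$.

\emph{2. Dependence on $n$.} Each band $n\ge2$ is simple, so $P_n$, $R_n$ and
$\tau_n$ are defined. Write $P_n$ and $R_n$ as Cauchy integrals of the resolvent
over a circle of radius $(2C)^{-1}n^{-\kappa}$ about $\lambda_n$. By
\eqref{weyl}, each derivative of $\lambda_n$, $P_n$ and $R_n$ is bounded by a
power of $n$. The proofs of Lemma \ref{lem:adia}, \eqref{taun} and \eqref{phase}
use finitely many such bounds. They thus hold for the band $n$ with constants
polynomial in $n$, and so does Lemma \ref{lem:osc} with $\varphi=\lambda_{n0}$.

On the other hand, for every $l$,
\begin{gather*}
 P_nB=\eps^2\bigl(-\ii\lambda_{n0}^{-2}E(0)+\eps\lambda_{n0}^{-3}E'(0)\bigr)\cdot P_nDP_0,\\
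 P_nDP_0=(\lambda_n+C_0)^{-l}P_n\,(H+C_0)^lDP_0,
\end{gather*}
and $(H+C_0)^lDP_0\in S^0$ by Lemma \ref{lem:polar}. Hence the $S^0$ bounds of
$\eps^{-2}P_nB$ decay faster than any power of $n$. On $\{r\ge N_0\eps\}$ we
conclude that, for every $l$ and uniformly in $n$,
\[
 \tau_n=e^{-\ii t\lambda_{n0}/\eps}b_n+O(n^{-l}\eps^4r^{-2}),\qquad
 b_n\in n^{-l}\eps^2S^0 .
\]

\emph{3. Summation.} With $m_{N_0}$ as in \eqref{mN}, Lemma \ref{lem:osc} gives,
for every $l$,
\[
 \Bigl|\int_{\BZ}m_{N_0}\tau_n\,dp\Bigr|\le C_l\,n^{-l}\eps^3\bigl(I_n(\eps)+\eps\bigr).
\]
The series $\tau_\up=\sum_{n\ge2}\tau_n$ converges uniformly. The function
$c(p-\eps a)-m_{N_0}$ is supported on a set of volume $O(\eps^3)$, and
$|\tau_\up|\le C\eps^2$. Therefore
\[
 \eps^{-3}|\cT_k|\le C_l\sum_{n\ge2}n^{-l}\bigl(I_n(\eps)+\eps\bigr)+C\eps^2 .
\]
Take $l>\kappa+1$. By Step 1, Assumption \ref{A2}(c) and dominated convergence,
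the right side tends to zero. \qed

\begin{thebibliography}{99}

\bibitem{AMV} N.~P. Armitage, E.~J. Mele, and A.~Vishwanath, \emph{Weyl and
Dirac semimetals in three-dimensional solids}, Rev. Mod. Phys., 90 (2018),
015001.

\bibitem{BCD} H.~Bahouri, J.-Y. Chemin, and R.~Danchin, \emph{Fourier Analysis
and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343,
Springer, 2011.

\bibitem{Berry} M.~V. Berry, \emph{Histories of adiabatic quantum transitions},
Proc. Roy. Soc. London A, 429 (1990), pp.~61--72.

\bibitem{CFM} V.~Chabu, C.~Fermanian Kammerer, and F.~Maci\`a, \emph{Effective
mass theorems with Bloch modes crossings}, arXiv:2012.03549, 2020.

\bibitem{dJ} F.~de Juan, A.~G. Grushin, T.~Morimoto, and J.~E. Moore,
\emph{Quantized circular photogalvanic effect in Weyl semimetals}, Nature
Commun., 8 (2017), 15995.

\bibitem{FG} C.~Fermanian Kammerer and P.~G\'erard, \emph{Mesures
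semi-classiques et croisement de modes}, Bull. Soc. Math. France, 130 (2002),
pp.~123--168.

\bibitem{Kato} T.~Kato, \emph{On the adiabatic theorem of quantum mechanics},
J. Phys. Soc. Japan, 5 (1950), pp.~435--439.

\bibitem{KI} J.~B. Krieger and G.~J. Iafrate, \emph{Time evolution of Bloch
electrons in a homogeneous electric field}, Phys. Rev. B, 33 (1986),
pp.~5494--5500.

\bibitem{LYZ} J.~Lu, C.~Yang, and Z.~Zhou, \emph{Asymptotic analysis for Bloch
electrons with Weyl nodes}, arXiv:2311.02334, 2023.

\bibitem{LZZ} J.~Lu, Z.~Zhang, and Z.~Zhou, \emph{Bloch dynamics with second
order Berry phase correction}, Asymptot. Anal., 128 (2022), pp.~55--84.

\bibitem{LW} C.~Lyman and M.~I. Weinstein, \emph{Existence and stability of Weyl
points}, arXiv:2610.40963, 2026.

\bibitem{Nenciu} G.~Nenciu, \emph{Linear adiabatic theory. Exponential
estimates}, Comm. Math. Phys., 152 (1993), pp.~479--496.

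\bibitem{PST} G.~Panati, H.~Spohn, and S.~Teufel, \emph{Effective dynamics for
Bloch electrons: Peierls substitution and beyond}, Comm. Math. Phys., 242
(2003), pp.~547--578.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics
II: Fourier Analysis, Self-Adjointness}, Academic Press, 1975.

\bibitem{Teufel} S.~Teufel, \emph{Adiabatic Perturbation Theory in Quantum
Dynamics}, Lecture Notes in Math. 1821, Springer, 2003.

\bibitem{WW} A.~B. Watson and M.~I. Weinstein, \emph{Wavepackets in
inhomogeneous periodic media: propagation through a one-dimensional band
crossing}, arXiv:1709.05575, 2017.

\end{thebibliography}

\end{document}
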